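\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\title{Setwise climbability and maximal fragments of Martin's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{qtn}[dfn]{Question}

\newcommand{\restrict}{\upharpoonright}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\SCL}{\mathrm{SCL}}
\newcommand{\SCLe}{\mathrm{SCL_e}}
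\newcommand{\SCLme}{\mathrm{SCL^-_e}}
\newcommand{\CL}{\mathrm{CL}_{\omega_1}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Club}{\mathrm{Club}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\Gns}{G^{\mathrm{ns}}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{abstract}
We show that the $**$-tactically closed posets of K\"onig and Yoshinobu coincide with the $**$-operationally closed ones and include all $(\omega_1+1)$-strongly strategically closed posets. Forcing with them preserves the forcing axiom for absolutely proper posets, without any assumption of $\PFA$. The associated principle $\SCLe$ is consistent with the forcing axiom for all posets which add a Cohen subset of $\omega_1$ and then preserve stationary subsets of $\omega_1$. In the presence of large cardinals we determine the largest fragment of Martin's Maximum compatible with a witness for $\SCLe$. We also show that $\SCL^-+\CL$ implies $\SCL$. This answers the three questions of K\"onig and Yoshinobu.
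\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The setwise climbability properties $\SCL^-$ and $\SCL$ are weak forms of $\square_{\omega_1}$, introduced by Yoshinobu \cite{Y17}. They are Martin-type axioms for classes of posets described by Banach-Mazur games, and they are consistent with $\PFA$. K\"onig and Yoshinobu \cite{KY} studied a stronger principle $\SCLe$ and a corresponding game, the $**$-variation. They showed that $\SCLe$ refutes $\PFA$. In the other direction they proved that, under $\PFA$, every $**$-tactically closed poset forces $\MA_{\omega_1}(\text{absolutely proper})$. They left the following questions open \cite[Section 6]{KY}.
\begin{enumerate}[(Q1)]
\item Is $\SCL$ a consequence of $\SCL^-+\CL$?
\item Do $**$-operational and $**$-tactical closure coincide? Failing this, does the theorem just quoted extend to $**$-operationally closed posets?
\item Does $(\omega_1+1)$-strong strategic closure imply $**$-tactical closure?
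\end{enumerate}

We answer all three positively. For (Q2) and (Q3) we show that both $**$-closure properties amount to having an ordinary winning strategy in a game in which Player I may move first at a nonstationary set of limit rounds.

We then improve the preservation theorem. The hypothesis $\PFA$ can be lowered to $\MA_{\omega_1}(\text{absolutely proper})$ itself. If $\PFA$ or $\MM$ is kept, a strictly stronger axiom holds in the extension. In particular $\SCLe$ is consistent with the forcing axiom for all posets $\Add(\omega_1,1)*\dot\QQ$ where $\dot\QQ$ preserves stationary subsets of $\omega_1$.

This raises the problem of finding the largest fragment of $\MM$ that $\SCLe$ allows. To each witness $\vec C$ for the principle we attach the class of {\it $\vec C$-climbing} posets. The forcing axiom for this class holds when $\vec C$ is added generically to a model of $\MM$. Conversely, given a proper class of Woodin cardinals, every poset whose forcing axiom holds together with $\vec C$ is, below each condition, absorbed by a $\vec C$-climbing poset. A second form of the converse needs no large cardinals.

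The rest of this section collects definitions and known facts. Section \ref{sec:full} answers (Q1), and Section \ref{sec:game} answers (Q2) and (Q3). Section \ref{sec:pres} contains the preservation theorem, and Section \ref{sec:climb} treats climbing posets.

We write $S^2_i=\{\alpha<\omega_2\mid\cf\alpha=\omega_i\}$ and count $0$ as a nonlimit ordinal. Posets are antisymmetric, and `$q$ extends $p$' means $q\leq p$. We write {\it ssp} for `preserving stationary subsets of $\omega_1$'.

\medskip\noindent
\underline{Combinatorial Principles}

\smallskip
A {\it system} is a sequence $\vec C=\seq{C_\alpha}$, indexed by the ordinals of cofinality $\omega$ below some bound, in which each $C_\alpha$ is a countable unbounded subset of $\alpha$. If $\cf\beta=\omega_1$, a {\it path to $\beta$} is a normal sequence $\seq{\zeta_\gamma\mid\gamma<\omega_1}$ of ordinals of cofinality $\omega$ with supremum $\beta$.

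\begin{dfn}[\cite{Y13}, \cite{Y17}, \cite{KY}]
\begin{enumerate}[(1)]
\item $\CL$ says that there is $f:\omega_2\to\omega_1$ such that each limit $\beta<\omega_2$ has a club subset $C$ of order type at most $\omega_1$ with $f(\alpha)=\mathrm{o.t.}(C\cap\alpha)$ for $\alpha\in C$.
\item $\SCL^-$ says that there is a system on $S^2_0$ such that each $\beta\in S^2_1$ has a path along which $\seq{C_{\zeta_\gamma}\mid\gamma<\omega_1}$ is $\subseteq$-increasing and continuous. $\mathrm{SCL^-_f}$ asks in addition that $\bigcup_\gamma C_{\zeta_\gamma}=\beta$.
\item $\SCLme$ says that there is a system on $S^2_0$ such that each $\beta\in S^2_1$ has a path along which every $C_{\zeta_\gamma}$ is an initial segment of the later ones. We call this an {\it $\SCLme$-system}.
\item $\SCL$ and $\SCLe$ are obtained from $\SCL^-$ and $\SCLme$ by asking also for one function $f:S^2_0\to\omega_1$ with $f(\zeta_\gamma)=\gamma$ along the witnessing paths.
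\end{enumerate}
\end{dfn}

For a system $\vec C$, put $\alpha\prec\alpha'$ if $\alpha<\alpha'$ and $C_\alpha=C_{\alpha'}\cap\alpha$. This defines a tree $T(\vec C)$ in which every node has countably many predecessors. A path to $\beta$ which is a chain of $T(\vec C)$ is called a {\it club chain at $\beta$}. Thus an $\SCLme$-system is a system with a club chain at every $\beta\in S^2_1$.

\medskip\noindent
\underline{Generalized Banach-Mazur games}

\smallskip
Games are played on separative posets. $\PP$ is {\it $\rho$-strategically closed} if Player II has a strategy for keeping a descending sequence going for $\rho$ rounds, when Player I opens the nonlimit rounds and she alone moves at limit rounds. It is {\it $\rho$-strongly strategically closed} if she can do so when he opens all rounds. $\PP^*$ is the set of countable subsets of $\PP$ having a common extension.

\begin{dfn}[\cite{KY}]
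In round $\alpha<\omega_1$ of $G^{**}(\PP)$, Player I plays $A_\alpha\in\PP^*$ and Player II answers with a common extension $b_\alpha$ of $A_\alpha$. The sets $A_\alpha$ increase, and each member of $A_{\alpha+1}\setminus A_\alpha$ must extend $b_\alpha$.\footnote{One may or may not forbid Player I to add nothing when $\bigwedge A_\alpha\not\leq b_\alpha$. Our proofs work under both conventions.} At limit rounds $A_\alpha$ is the union of the earlier sets. Player II wins if all these unions are in $\PP^*$ and $\{b_\alpha\mid\alpha<\omega_1\}$ has a common extension.

$\PP$ is {\it $**$-tactically closed} if she has a winning strategy of the form $b_\alpha=\tau(A_\alpha)$, and {\it $**$-operationally closed} if she has one of the form $b_\alpha=o(\alpha,A_\alpha)$.
\end{dfn}

\noindent
\underline{Martin-type axioms}

\smallskip
$\MA(\QQ)$ abbreviates $\MA_{\omega_1}(\QQ)$: for any $q\in\QQ$ and any $\omega_1$ dense sets, some filter contains $q$ and meets them all. For a class $\Gamma$, $\MA(\Gamma)$ asserts this of every member of $\Gamma$. So $\PFA$ is $\MA(\text{proper})$ and $\MM$ is $\MA(\text{ssp})$. For a poset $\WW$, we let $\WW*\Gamma$ be the class of iterations $\WW*\dot\QQ$ with $\dot\QQ$ forced to be in $\Gamma$. A poset is {\it absolutely proper} \cite{KY} if it is proper in every $\sigma$-closed forcing extension.

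\medskip\noindent
\underline{Known Facts}

\begin{fact}[K\"onig and Yoshinobu \cite{KY}]\label{fact:KY}
\begin{enumerate}[(1)]
\item (Proposition 1.4, Theorem 2.2) $\SCL$ implies $\SCL^-+\CL$, which is equivalent to $\mathrm{SCL^-_f}$.
\item (Theorem 3.11) $\SCLme$ is equivalent to $\SCLe$.
\item (Theorem 4.3) Under $\PFA$, every $**$-tactically closed poset forces $\MA(\text{absolutely proper})$.
\end{enumerate}
\end{fact}

\begin{fact}[Woodin {\cite[proof of Theorem 2.53]{W}}; see also \cite{Cox}]\label{fact:woodin}
Suppose $\MA(\BB)$ holds, $b\in\BB$, and $\theta$ is a sufficiently large regular cardinal. Then there are stationarily many $M\prec H_\theta$ with $|M|=\omega_1\subseteq M$ for which some filter $K$ on $\BB\cap M$ contains $b$ and meets every dense subset of $\BB$ lying in $M$.
\end{fact}

We call $(M,K)$ a {\it generic pair} for $\BB$, and always assume that $M$ contains the objects under discussion. We write $e:\bar M\to M$ for the inverse of the transitive collapse, $\bar x=e^{-1}(x)$ for $x\in M$, and $\bar K=e^{-1}[K]$. Then $\bar M[\bar K]$ is a generic extension of $\bar M$ with the true $\omega_1$, and $e$ is the identity on $M\cap H_{\omega_2}$.

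\begin{fact}\label{fact:standard}
\begin{enumerate}[(1)]
\item\label{f:absorb} (see \cite[Section 14]{Cum}) If $\lambda\geq\omega_1$ and $\WW$ is $\sigma$-closed of size at most $\lambda^\omega$, then $\WW\times\Col(\omega_1,\lambda)$ is forcing equivalent to $\Col(\omega_1,\lambda)$. Also $\Add(\omega_1,1)$ is forcing equivalent to $\Col(\omega_1,\omega_1)$.
\item\label{f:mitchell} (\cite{Mit}; see \cite[Section 7]{Bau}) $\Add(\omega,1)*\dot{\Col}(\omega_1,\mu)$ adds no new branch of length $\omega_1$ to any tree.
\item\label{f:BMR} (\cite{BMR}) A tree without uncountable chains can be made a countable union of antichains by c.c.c.\ forcing.
\item\label{f:tower} (Woodin; see \cite[Section 2.5]{Lar}) Let $\delta$ be Woodin and $a\in V_\delta$ stationary in $\mathcal P(\bigcup a)$. The stationary tower $\PP_{<\delta}$ below $a$ adds an elementary embedding $j:V\to N$ such that $j[\bigcup a]\in j(a)$ and $N$ is transitive and closed under ${<}\delta$-sequences in the extension.
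\end{enumerate}
\end{fact}

\section{The ``full'' variation}\label{sec:full}

In this section we answer (Q1). The proof uses the device of \cite[Lemma 2.4]{KY}, which replaces each ordinal by a block of length $\omega_1$ in order to fill the gaps of a path.

\begin{thm}\label{thm:scl}
$\SCL$, $\mathrm{SCL^-_f}$ and $\SCL^-+\CL$ are equivalent.
\end{thm}

\begin{proof}
By Fact \ref{fact:KY}(1) it suffices to derive $\SCL$ from $\mathrm{SCL^-_f}$. Let $\vec C$ witness the latter. Put $g(\alpha)=\sup(C_\alpha\cap\omega_1)$ for $\alpha\in S^2_0$, and $C_\alpha=\emptyset$ for other $\alpha$. For $\alpha<\omega_2$, $\gamma<\omega_1$ and $x\subseteq\omega_2$ write
$$
[\alpha,\gamma]=\omega_1\alpha+\omega(1+\gamma),\qquad
x\otimes\gamma=\{\omega_1\xi+\eta\mid\xi\in x,\ \eta<\omega(1+\gamma)\}.
$$
Each member of $S^2_0$ has a unique representation either as $[\alpha,\gamma]$ or as $\omega_1\alpha$ with $\alpha\in S^2_0$. Define $f$ and a system $\vec D$ by
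\begin{align*}
f([\alpha,\gamma])&=\gamma, & D_{[\alpha,\gamma]}&=(C_\alpha\cup\{\alpha\})\otimes\gamma,\\
f(\omega_1\alpha)&=g(\alpha), & D_{\omega_1\alpha}&=C_\alpha\otimes g(\alpha).
\end{align*}
For an ordinal $\omega_1(\alpha+1)$, the path $\gamma\mapsto[\alpha,\gamma]$ is as required by $\SCL$. The remaining members of $S^2_1$ have the form $\omega_1\beta$ with $\beta\in S^2_1$.

Fix such a $\beta$ and a path $\seq{\alpha_\nu\mid\nu<\omega_1}$ to $\beta$ witnessing $\mathrm{SCL^-_f}$. The sets $C_{\alpha_\nu}$ exhaust $\beta$. After passing to a club, we may therefore assume that $\alpha_\nu\in C_{\alpha_{\nu'}}$ for $\nu<\nu'$ and that $\nu\mapsto g(\alpha_\nu)$ is normal. Let $x_\nu=C_{\alpha_\nu}$ for limit $\nu$, and $x_\nu=C_{\alpha_\nu}\cup\{\alpha_\nu\}$ otherwise. Then $\seq{x_\nu}$ is $\subseteq$-increasing and continuous.

Let $\nu(\gamma)$ be the least $\nu$ with $\gamma\leq g(\alpha_\nu)$. This function is weakly increasing, continuous and unbounded. If $\nu(\gamma)$ is a limit, then $\gamma=g(\alpha_{\nu(\gamma)})$. Put
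$$
\zeta_\gamma=\begin{cases}\omega_1\alpha_{\nu(\gamma)}&\text{if $\nu(\gamma)$ is a limit,}\\ [\alpha_{\nu(\gamma)},\gamma]&\text{otherwise.}\end{cases}
$$
This sequence is strictly increasing. It is continuous at a limit $\gamma$: if $\nu(\gamma)$ is a limit this follows from the continuity of $\seq{\alpha_\nu}$, and otherwise $\nu(\gamma')=\nu(\gamma)$ for all large $\gamma'<\gamma$. So it is a path to $\omega_1\beta$. In both cases $f(\zeta_\gamma)=\gamma$ and $D_{\zeta_\gamma}=x_{\nu(\gamma)}\otimes\gamma$, and these sets increase continuously.
\end{proof}

\section{The ``nonstationary'' variation of the game}\label{sec:game}

We now introduce a game in which Player I decides who opens each limit round.

\begin{dfn}
The game $\Gns(\PP)$ has $\omega_1$ rounds. In a nonlimit round Player I plays a common extension of the conditions played so far. In a limit round Player II loses at once if there is no such extension; otherwise Player I either {\it passes}, or {\it interrupts} by playing one. In every round Player II then plays a common extension of the conditions played so far.

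If all rounds are completed, Player II wins provided that the set of interruptions is stationary or the conditions played have a common extension.
\end{dfn}

\begin{thm}\label{thm:game}
The following are equivalent for a separative poset $\PP$.
\begin{enumerate}[(1)]
\item $\PP$ is $**$-tactically closed.
\item $\PP$ is $**$-operationally closed.
\item Player II has a winning strategy in $\Gns(\PP)$.
\end{enumerate}
\end{thm}

\begin{cor}
Every $(\omega_1+1)$-strongly strategically closed poset is $**$-tactically closed.
\end{cor}

\begin{proof}
In $\Gns(\PP)$, Player II follows the given strategy. When Player I passes, she pretends that he played some common extension of the earlier moves.
\end{proof}

Since (1) trivially implies (2), Theorem \ref{thm:game} follows from the next two lemmas.

\begin{lma}
If $\PP$ is $**$-operationally closed, then Player II has a winning strategy in $\Gns(\PP)$.
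\end{lma}

\begin{proof}
Let $o$ be a winning operation. By changing values which never occur in a play by $o$, we may assume that $o(\gamma,A)$ is a common extension of $A$ for all $\gamma<\omega_1$ and $A\in\PP^*$.

Player II builds a descending sequence $\seq{p_i}$ on the side. The indices are the pairs $i=(\xi,\gamma)$ with $\xi<\omega_1$ and $-1\leq\gamma\leq\xi$, ordered lexicographically. Write $A_i=\{p_j\mid j<i\}$. We use the following observation.
\begin{enumerate}
\item[$(\dagger)$] Let $\rho\leq\omega_1$ be a limit, and let $\seq{i_\gamma\mid\gamma<\rho}$ be a strictly increasing continuous sequence of indices with $p_{i_\gamma}=o(\gamma,A_{i_\gamma})$ for all $\gamma$. Then $\{p_{i_\gamma}\mid\gamma<\rho\}$ has a common extension.
\end{enumerate}
Indeed, $p_{i_\gamma}\in A_{i_{\gamma+1}}$, and every member of $A_{i_{\gamma+1}}\setminus A_{i_\gamma}$ extends $p_{i_\gamma}$. So the sets $A_{i_\gamma}$ are the moves of Player I in a play of $G^{**}(\PP)$ by $o$.

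In round $\xi$, let $p_{(\xi,-1)}$ be the condition played by Player I, or $o(\xi,A_{(\xi,-1)})$ if he passes. Then put
$$
p_{(\xi,\gamma)}=o(\gamma,A_{(\xi,\gamma)})\qquad(0\leq\gamma\leq\xi),
$$
and let Player II play $p_{(\xi,\xi)}$. This is well defined: for limit $\gamma$, $(\dagger)$ applied to $\seq{(\xi,\gamma')\mid0\leq\gamma'<\gamma}$ gives $A_{(\xi,\gamma)}\in\PP^*$. She also reaches each limit round $\xi<\omega_1$ safely. To see this, take $\seq{\xi_n\mid n<\omega}$ strictly increasing and cofinal in $\xi$, and apply $(\dagger)$ to $i_n=(\xi_n,n)$.

Finally, suppose that Player I passes on a club $C$. Put
$$
i_\gamma=\begin{cases}(\gamma,-1)&\text{if $\gamma$ is an accumulation point of $C$,}\\ (\min(C\setminus\gamma),\gamma)&\text{otherwise.}\end{cases}
$$
This sequence is strictly increasing and cofinal in the set of indices. It is continuous at accumulation points of $C$. At any other limit $\gamma$, the first coordinate is constant on an interval ending in $\gamma$, so it is continuous there too. In both cases $p_{i_\gamma}=o(\gamma,A_{i_\gamma})$. By $(\dagger)$ the play has a common extension.
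\end{proof}

For the converse, Player II must recover a play of $\Gns(\PP)$ from the bare set $A_\alpha$. She does so by always taking the least possible move in a fixed well-ordering. This device is familiar from the study of stationary strategies in games of length $\omega$; see \cite{GT}. Here we must also arrange that the recovered play has only nonstationarily many interruptions.

Given a winning strategy $\sigma$ for $\Gns(\PP)$, a {\it position} is a sequence $s$, of length at most $\omega_1$, of legal moves of Player I against $\sigma$. Its entries lie in $\PP\cup\{\pass\}$. If $s$ has successor length, $\sigma(s)$ denotes the last answer of Player II.

\begin{lma}
If Player II has a winning strategy $\sigma$ in $\Gns(\PP)$, then $\PP$ is $**$-tactically closed.
\end{lma}

\begin{proof}
A {\it record} is a sequence $t=\seq{(x_\xi,v_\xi)\mid\xi<\rho}$ such that
\begin{enumerate}[(i)]
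\item $s_t=\seq{x_\xi\mid\xi<\rho}$ is a position,
\item the $v_\xi$ are distinct conditions with $v_\xi\leq\sigma(s_t\restrict(\xi+1))$, and
\item $x_{\xi+1}\leq v_\xi$ whenever $\xi+1<\rho$.
\end{enumerate}
Let $\tr(t)=\{v_\xi\mid\xi<\rho\}$. The $v_\xi$ are strictly decreasing. If $\rho$ is a limit, then $\tr(t)$ has the same common extensions as the play given by $s_t$.

Well-order the pairs $(x,v)$ so that those with $x=\pass$ come first. For $X\subseteq\PP$, build a record $t(X)$ by repeatedly appending the least pair $(x,v)$ with $v\in X$ that yields a record. Stop when there is no such pair or when the length reaches $\omega_1$. If $X$ is countable, so is $t(X)$. By induction on length we have:
\begin{enumerate}
\item[(a)] If $Y\subseteq X$ and $t$ is an initial segment of $t(X)$ with $\tr(t)\subseteq Y$, then $t$ is an initial segment of $t(Y)$.
\end{enumerate}

Let $A\in\PP^*$ and $t=t(A)$. If $t$ has limit length and every member of $A$ is extended by a member of $\tr(t)$, put $x(A)=\pass$. Otherwise let $x(A)$ be any common extension of $A$. In both cases $s_t\cat\seq{x(A)}$ is a position, and
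$$
\tau(A)=\sigma(s_t\cat\seq{x(A)})
$$
is a common extension of $A$. Moreover:
\begin{enumerate}
\item[(b)] If $v\leq\tau(A)$ and $v\notin A$, then $t(A)\cat\seq{(x(A),v)}$ is a record.
\end{enumerate}

We show that $\tau$ is winning. Let $\seq{A_\alpha\mid\alpha<\lambda}$ be a play by $\tau$ of limit length $\lambda\leq\omega_1$, and let $A=\bigcup_{\alpha<\lambda}A_\alpha$. By induction on the round in which $v$ appears we have:
\begin{enumerate}
\item[(c)] Every $v\in A\setminus A_\alpha$ extends $\tau(A_\alpha)$, and hence every member of $A_\alpha$.
\end{enumerate}
We need a common extension of $A$ and of all the $\tau(A_\alpha)$. If $A=A_\alpha$ for some $\alpha$, then $\tau(A)$ is one. So assume otherwise. By (c) it is now enough to find a common extension of $A$. Write $t=t(A)=\seq{(x_\xi,v_\xi)\mid\xi<\rho}$.

\smallskip\noindent
(Claim) $\tr(t)$ is not contained in any $A_\alpha$.

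Suppose $\tr(t)\subseteq A_\alpha$. Then $t$ is countable, so it cannot be prolonged by a pair $(x,v)$ with $v\in A$. By (a), $t=t(A_\alpha)$. But by (b) and (c), every $v\in A\setminus A_\alpha$ gives such a pair. This proves the claim.

\smallskip
By the claim and (c), every member of $A$ is extended by a member of $\tr(t)$. So it suffices to find a common extension of $\tr(t)$. If $\lambda<\omega_1$, then $t$ is countable, and one exists because $\sigma$ is winning.

Now let $\lambda=\omega_1$. The claim gives $\rho=\omega_1$. For a club of limit ordinals $\alpha$,
$$
\tr(t)\cap A_\alpha=\{v_\xi\mid\xi<\alpha\},
$$
and this set is not contained in $A_\beta$ for any $\beta<\alpha$. Fix such an $\alpha$. By (c), every member of $A_\alpha=\bigcup_{\beta<\alpha}A_\beta$ is extended by some $v_\xi$ with $\xi<\alpha$. So no member of $A_\alpha$ lies strictly below all these $v_\xi$. Together with (a) this gives $t(A_\alpha)=t\restrict\alpha$, and hence $x(A_\alpha)=\pass$.

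Since $v_\alpha\in A\setminus A_\alpha$, (b) and (c) show that $(\pass,v_\alpha)$ was available at step $\alpha$ of the construction of $t$. Passes come first in the well-ordering, so $x_\alpha=\pass$. Thus Player I passes on a club in $s_t$. As $\sigma$ is winning, $\tr(t)$ has a common extension.
\end{proof}

We end the section with an example that will be used twice.

\begin{dfn}
For $\kappa\in\{\omega_2,\omega_3\}$, a condition in $\PP_\kappa$ is a system $\seq{C_\alpha\mid\alpha\leq\gamma,\ \cf\alpha=\omega}$ which has a club chain at every $\beta\leq\gamma$ of cofinality $\omega_1$. Here $\gamma<\kappa$ is a limit ordinal, the {\it height} of the condition. The order is end-extension.
\end{dfn}

The poset $\PP_{\omega_2}$ is the poset $\PP_{\SCLme}$ of \cite{KY}, where the next lemma is proved for it.

\begin{lma}\label{lma:example}
$\PP_\kappa$ is $**$-tactically closed, and $\PP_{\omega_2}$ adds an $\SCLme$-system.
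\end{lma}

\begin{proof}
In $\Gns(\PP_\kappa)$, Player II always plays proper extensions. Let $\gamma_\xi$ be the height of her move in round $\xi$. After a pass in round $\xi$ she takes the union of the earlier moves, so that $\gamma_\xi=\sup_{\eta<\xi}\gamma_\eta$, and sets $C_{\gamma_\xi}=\{\gamma_\eta\mid\eta<\xi\}$. A club of passes then gives a club chain at $\sup_\xi\gamma_\xi$, so the union of the play is a condition. Now apply Theorem \ref{thm:game}.

In particular $\PP_{\omega_2}$ adds no $\omega_1$-sequences. Since it is atomless, the heights in a generic filter must be unbounded in $\omega_2$.
\end{proof}

\section{Absolute properness and collapses}\label{sec:pres}

The next theorem strengthens Fact \ref{fact:KY}(3).

\begin{thm}\label{thm:pres}
Let $\PP$ be $**$-operationally closed.
\begin{enumerate}[(1)]
\item $\MA(\text{absolutely proper})$ is preserved by forcing with $\PP$.
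\item Let $\Gamma$ be the class of proper posets or the class of ssp posets, and let $\lambda$ be an uncountable cardinal with $|\PP|\leq\lambda^\omega$. Then $\MA(\Col(\omega_1,\lambda)*\Gamma)$ is preserved by forcing with $\PP$.
\end{enumerate}
\end{thm}

Each axiom in (2) implies the one in (1), since $\Col(\omega_1,\lambda)\times\QQ$ belongs to $\Col(\omega_1,\lambda)*\Gamma$ whenever $\QQ$ is absolutely proper. Proposition \ref{prop:sharp} will show that the converse fails.

\begin{cor}\label{cor:cohen}
Under $\PFA$, the poset $\PP_{\omega_2}$ forces
$$
\SCLe+\MA(\Add(\omega_1,1)*\text{proper}).
$$
Under $\MM$ it forces $\SCLe+\MA(\Add(\omega_1,1)*\text{ssp})$.
\end{cor}

\begin{proof}
$\PFA$ implies $2^\omega=2^{\omega_1}=\omega_2$, so $|\PP_{\omega_2}|=\omega_1^\omega$. Apply Theorem \ref{thm:pres}(2) with $\lambda=\omega_1$, together with Lemma \ref{lma:example} and Facts \ref{fact:KY}(2) and \ref{fact:standard}(\ref{f:absorb}).
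\end{proof}

The outline of the proof is that of \cite[Theorem 4.3]{KY}: add a generic play, then the given poset, then a club of suitable rounds. Generic plays with a $\sigma$-closed quotient appear already in K\"onig \cite{K07}. He showed that strongly strategically closed forcing preserves $\MM$ for posets which begin with a $\sigma$-Baire forcing and end with one of size $\omega_1$. Theorem \ref{thm:pres}(2) bounds the size of $\PP$ instead of that of the second factor.

We need three lemmas. Using Theorem \ref{thm:game}, fix a winning strategy $\sigma$ for $\Gns(\PP)$. Let $\tilde\PP$ be the set of positions of successor length, ordered by end-extension. It is $\sigma$-closed, because a pass may be appended to any countable position of limit length. It adds a position of length $\omega_1$; let $\dot S$ name the set of rounds in which Player I passes there. For $S\subseteq\omega_1$, let $\Club(S)$ be the poset of closed bounded subsets of $S$, ordered by end-extension.

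\begin{lma}\label{lma:quotient}
$\tilde\PP$ is forcing equivalent to $\PP*\dot\RR$, where $\dot\RR$ is forced to be $\sigma$-closed and a subset of $\tilde\PP$.
\end{lma}

\begin{proof}
The map $\sigma:\tilde\PP\to\PP$ is order preserving and has dense range, and $\sigma(s\cat\seq p)\leq p$ whenever $p\leq\sigma(s)$. So it is a projection, and $\PP$ adds no countable sequences. For generic $G\subseteq\PP$ the quotient is $\RR=\{s\in\tilde\PP\mid\sigma(s)\in G\}$.

Let $s$ be the union of a strictly decreasing $\omega$-sequence in $\RR$. Then $s\in V$, and all conditions played in $s$ lie in $G$. By separativity and genericity they have a common extension $p_0\in G$. The conditions $\sigma(s\cat\seq p)$ with $p\leq p_0$ are dense below $p_0$, so one of them lies in $G$. The corresponding $s\cat\seq p$ is a lower bound in $\RR$.
\end{proof}

\begin{lma}\label{lma:threestep}
Let $\WW$ be $\sigma$-closed, and let $\dot\QQ$ be a $(\WW\times\tilde\PP)$-name for a proper (resp.\ ssp) poset. Then $\tilde\PP*\dot\QQ*\Club(\dot S)$ is proper (resp.\ ssp) in $V^\WW$.
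\end{lma}

\begin{proof}
Work in $V^\WW$, which has no new countable positions. Let $X\subseteq[\mu]^\omega$ be stationary, where $\mu\geq\omega_1$, and $\mu=\omega_1$ in the ssp case. We claim that $\tilde\PP$ forces
$$
X_S=\{x\in X\mid x\cap\omega_1\in\dot S\}
$$
to be stationary. Given a condition and a name for a club, take a countable $N\prec H_\theta$ containing both, with $N\cap\mu\in X$. The union $s$ of an $N$-generic sequence below the condition has length $N\cap\omega_1$. So $s\cat\seq\pass$ forces that $N\cap\mu$ lies in the club and in $X_S$.

Now $\dot\QQ$ keeps $X_S$ stationary. So does $\Club(S)$, since a sequence generic for a countable model $N$ has a lower bound whenever $N\cap\omega_1\in S$.
\end{proof}

The last lemma is a form of the lifting criterion of Cox \cite{Cox}, which adapts ideas of Woodin. It holds for any poset $\PP$.

\begin{lma}\label{lma:lift}
Let $\dot\QQ$ be a $\PP$-name for a poset, and assume $\MA(\BB)$. Suppose that $\BB$ adds a $V$-generic filter $G*H\subseteq\PP*\dot\QQ$, and that every condition of $\PP*\dot\QQ$ is forced into $G*H$ by some condition of $\BB$. For a generic pair $(M,K)$, let $\bar G*\bar H$ be the corresponding filter in $\bar M[\bar K]$. If $e[\bar G]$ always has a common extension, then $\PP$ forces $\MA(\dot\QQ)$.
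\end{lma}

\begin{proof}
Fix $(p,\dot q)$ and names $\dot D_\alpha$ $(\alpha<\omega_1)$ for dense subsets of $\dot\QQ$. Choose a generic pair such that $M$ contains these objects and $(p,\dot q)\in F=e[\bar G*\bar H]$. The set $F$ is directed and meets each dense set $\{(r,\dot r)\mid r\Vdash\dot r\in\dot D_\alpha\}$. A common extension of $e[\bar G]$ extends $p$. It forces that the second coordinates of $F$ generate a filter containing $\dot q$ and meeting every $\dot D_\alpha$.
\end{proof}

\noindent(Proof of Theorem \ref{thm:pres})
Suppose that $\BB$ adds a $V$-generic $\tilde G\subseteq\tilde\PP$ and a club subset of $S$, and that $G$ is generated by $\sigma[\tilde G]$. Then the last hypothesis of Lemma \ref{lma:lift} holds. Indeed, the image under $e$ of the version of $\tilde G$ in $\bar M[\bar K]$ is a chain of positions. Its union has length $\omega_1$, and Player I passes on a club in it. As $\sigma$ is winning, $e[\bar G]$ has a common extension. It remains to find such a $\BB$ in the appropriate class.

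For (1), let $\dot\QQ$ be a $\PP$-name for an absolutely proper poset. Put $\mathbb X=\tilde\PP*\dot\QQ$ and $\BB=\mathbb X*\Club(\dot S)$. We show that $\BB$ is absolutely proper.

Let $\WW$ be $\sigma$-closed. By Lemma \ref{lma:quotient}, $V^{\WW\times\tilde\PP}$ is an extension of $V^\PP$ by the $\sigma$-closed poset $\RR\times\WW$. So $\dot\QQ$ is proper there. By Lemma \ref{lma:threestep}, the iteration $\tilde\PP*\dot\QQ*\Club(\dot S)$, as computed in $V^\WW$, is proper in $V^\WW$.

The poset $\mathbb X$ is dense in the first two steps of this iteration, and so is proper in $V^\WW$. Hence each $\mathbb X$-name in $V^\WW$ for a bounded subset of $\omega_1$ is, below a dense set of conditions, equivalent to a countable name, which lies in $V$. Thus $\Club(S)$ is the same in $V^{\mathbb X}$ and in $V^{\WW\times\mathbb X}$. It follows that $\BB$ is dense in the whole iteration, and so is proper in $V^\WW$. Now Lemma \ref{lma:lift} applies.

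For (2), let $\CC=\Col(\omega_1,\lambda)$, which is the same in $V$ and $V^\PP$. Let $\dot\QQ$ be a $\PP$-name for a poset $\CC*\dot\QQ_1$ in $\CC*\Gamma$. We have $|\tilde\PP|\leq\lambda^\omega=|\CC|$. By Fact \ref{fact:standard}(\ref{f:absorb}), $\RR\times\CC$ is therefore equivalent to $\CC$ in $V^\PP$. So there are forcing equivalences
$$
\CC\times\tilde\PP\ \simeq\ \PP*(\dot\RR\times\CC)\ \simeq\ \PP*\CC
$$
which respect the generic filter on $\PP$. Through them, $\dot\QQ_1$ becomes a $(\CC\times\tilde\PP)$-name for a poset in $\Gamma$. By Lemma \ref{lma:threestep},
$$
\BB=\CC*(\tilde\PP*\dot\QQ_1*\Club(\dot S))
$$
belongs to $\CC*\Gamma$. It contains $\PP*\dot\QQ$ as a complete subforcing, so Lemma \ref{lma:lift} applies again.\qed

\section{Climbing posets}\label{sec:climb}

$\MM$ is maximal in the sense that $\MA(\QQ)$ implies that $\QQ$ is ssp \cite{FMS}. In this section we find the axiom which plays the same role in the presence of an $\SCLme$-system. For a maximal axiom compatible with a club guessing principle, see Miyamoto \cite{Miy}.

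\begin{dfn}
Let $\vec C$ be an $\SCLme$-system and $\kappa=\omega_2$. A poset $\WW$ is {\it $\vec C$-climbing} if it is ssp and forces that one of the following holds.
\begin{enumerate}[(i)]
\item $\cf\kappa=\omega$.
\item There are a chain $b$ of $T(\vec C)$ and a normal cofinal function $d:\omega_1\to\kappa$ such that $A\cap d^{-1}[b]$ is stationary for every stationary $A\subseteq\omega_1$ of the ground model.
\end{enumerate}
\end{dfn}

If $\WW$ is $\vec C$-climbing, then clearly so is every member of $\WW*\text{ssp}$.

\begin{thm}\label{thm:climb}
Assume $\MM$, and let $\vec C$ be the system added by a generic filter $G\subseteq\PP_{\omega_2}$. Then $\MA(\text{$\vec C$-climbing})$ holds in $V[G]$.
\end{thm}

\begin{thm}\label{thm:max}
Let $\vec C$ be any $\SCLme$-system.
\begin{enumerate}[(1)]
\item If $\MA(\WW*\text{proper})$ holds, then $\WW$ is $\vec C$-climbing.
\item Suppose there is a proper class of Woodin cardinals. If $\MA(\QQ)$ holds, then for each $q\in\QQ$ some $\vec C$-climbing poset adds a $V$-generic filter on $\QQ$ containing $q$.
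\end{enumerate}
\end{thm}

Together these theorems describe the forcing axioms of $V[G]$ exactly.

\begin{cor}\label{cor:exact}
In the model $V[G]$ of Theorem \ref{thm:climb} the following hold.
\begin{enumerate}[(1)]
\item For every poset $\WW$,
$$
\MA(\WW*\text{proper})\iff\MA(\WW*\text{ssp})\iff\WW\text{ is $\vec C$-climbing}.
$$
In particular $\Add(\omega_1,1)$ is $\vec C$-climbing.
\item If there is a proper class of Woodin cardinals, then $\MA(\QQ)$ holds if and only if for each $q\in\QQ$ some $\vec C$-climbing poset adds a generic filter on $\QQ$ containing $q$.
\end{enumerate}
\end{cor}

\begin{proof}
The equivalences in (1) follow from Theorems \ref{thm:climb} and \ref{thm:max}(1), and the last assertion then follows from Corollary \ref{cor:cohen}. One direction of (2) is Theorem \ref{thm:max}(2). For the other, take a generic pair $(M,K)$ for the climbing poset with the given dense sets in $M$. Then $\bar M[\bar K]$ contains an $\bar M$-generic filter on $\bar\QQ$ through $\bar q$, and its image under $e$ generates the required filter.
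\end{proof}

\noindent(Proof of Theorem \ref{thm:climb})
Let $\PP=\PP_{\omega_2}$. Working below a condition if necessary, let $\dot\WW$ be a $\PP$-name for a $\vec C$-climbing poset. In $V^{\PP*\dot\WW}$, let $\mathbb S$ be trivial if $\cf\omega_2^V=\omega$. Otherwise let $\mathbb S=\Club(d^{-1}[b])$, with $b$ and $d$ as in (ii). Put $\BB=\PP*\dot\WW*\dot{\mathbb S}$.

Since $\PP$ adds no subsets of $\omega_1$ and $\Club(S)$ preserves the stationary subsets of $S$, the poset $\BB$ is ssp. So $\MA(\BB)$ holds. Also, $\BB$ forces that either $\cf\omega_2^V=\omega$ or $\vec C$ has a club chain at $\omega_2^V$.

We verify the hypothesis of Lemma \ref{lma:lift}. Let $(M,K)$ be a generic pair for $\BB$ and $\gamma=M\cap\omega_2$. As $\PP\subseteq H_{\omega_2}$, we have $e[\bar G]=\bar G$. This is a chain of conditions whose heights are cofinal in $\gamma$. If $\cf\gamma=\omega$, we obtain a common extension by adding any $C_\gamma$ to $\bigcup\bar G$. Otherwise $\gamma$ has uncountable cofinality in $\bar M[\bar K]$ as well. That model then contains a club chain at $\gamma$ for $\bigcup\bar G$, so $\bigcup\bar G$ is itself a condition.\qed

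\medskip
For Theorem \ref{thm:max}(1) we use Baumgartner's method of sealing the branches of a tree \cite[Section 7]{Bau}. The same method shows that $\PFA$ refutes the approachability property \cite{KY04}.

\begin{lma}\label{lma:seal}
Let $\WW$ be ssp, and let $T$ be a tree in which every node has countably many predecessors. There is a $\WW$-name $\dot\QQ$ for a proper poset forcing $|T|\leq\omega_1$, with the following property. Let $(M,K)$ be a generic pair for $\WW*\dot\QQ$, and let $\bar K_0$ be the first factor of $\bar K$. Then every uncountable chain of $\bar T$ in $V$ is contained in a chain belonging to $\bar M[\bar K_0]$.
\end{lma}

\begin{proof}
By a branch we mean a downward closed chain of type $\omega_1$. Over $V^\WW$, force first with $\Add(\omega,1)*\dot{\Col}(\omega_1,\mu)$ for large $\mu$. By Fact \ref{fact:standard}(\ref{f:mitchell}), all branches of $T$ in this extension lie in $V^\WW$. So they can be listed without repetition as $\seq{b_i\mid i<\nu}$ with $\nu\leq\omega_1$.

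The sets $b'_i=b_i\setminus\bigcup_{j<i}b_j$ are pairwise disjoint, and each $b'_i$ is a nonempty final segment of $b_i$. Let $h(t)=\min b'_i$ if $t\in b'_i$, and $h(t)=t$ if $t$ lies in no $b'_i$. The range of $h$ meets each $b_i$ in a countable set, so it has no uncountable chain. Now force with the c.c.c.\ poset of Fact \ref{fact:standard}(\ref{f:BMR}) for this range. Let $\dot\QQ$ be the whole iteration.

Given $(M,K)$, take the corresponding $h$ and $b_i$ in $\bar M[\bar K]$. Let $c$ be an uncountable chain of $\bar T$. Since $h(t)$ is equal to or below $t$, the set $h[c]$ is a chain. It is covered by countably many antichains, and so is countable. Hence $h$ is constant on an uncountable subset of $c$, which must lie in a single $b_i$. That subset is cofinal in $c$, so $c\subseteq b_i\in\bar M[\bar K_0]$.
\end{proof}

\noindent(Proof of Theorem \ref{thm:max})
Let $\kappa=\omega_2$. For (1), $\MA(\WW)$ implies that $\WW$ is ssp. Suppose that some $w\in\WW$ forces both (i) and (ii) to fail. Take $\dot\QQ$ from Lemma \ref{lma:seal} for $T=T(\vec C)$, and a generic pair $(M,K)$ for $\WW*\dot\QQ$ below $w$. Put $\gamma=M\cap\omega_2=\bar\kappa$. Then $\bar T$ is the restriction of $T$ to $\gamma$.

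Since $\dot\QQ$ is proper and collapses $\kappa$, the ordinal $\gamma$ has cofinality $\omega_1$ in $\bar M[\bar K]$, and hence in $V$. Let $c$ be a club chain at $\gamma$. By Lemma \ref{lma:seal}, $c\subseteq b$ for some chain $b\in\bar M[\bar K_0]$. This $b$ has order type $\omega_1$ and is cofinal in $\gamma$. Let $d\in\bar M[\bar K_0]$ enumerate its closure in $\gamma$.

As (ii) fails in $\bar M[\bar K_0]$, there is $A\in\bar M$, stationary in $\bar M$, such that $A\cap d^{-1}[b]$ is disjoint from a club. But $A=e(A)$ is stationary in $V$, and $d^{-1}[b]$ contains the club $d^{-1}[c]$. This is a contradiction.

For (2) we use the stationary tower, as in \cite{W} and \cite{Via}. Let $a$ be the stationary set of models $M\prec H_\theta$ which Fact \ref{fact:woodin} gives for $\QQ$ and $q$. Let $\delta>\theta$ be Woodin, let $\WW$ be $\PP_{<\delta}$ below $a$, and let $j:V\to N$ be as in Fact \ref{fact:standard}(\ref{f:tower}).

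We have $j[H_\theta]\in j(a)$. Thus $j[H_\theta]$ contains $j(\omega_1)$ as a subset and has size $\omega_1$ in $N$. It follows that the critical point of $j$ is $\kappa$. Moreover there is a $j[H_\theta]$-generic filter containing $j(q)$, and its preimage under $j$ is a $V$-generic filter on $\QQ$ containing $q$.

If $A\subseteq\omega_1$ is stationary in $V$, then $A=j(A)$ is stationary in $N$. By the closure of $N$ it is stationary in $V^\WW$, so $\WW$ is ssp. Finally, in $N$ the sequence $j(\vec C)$ is an $\SCLme$-system extending $\vec C$, and $\kappa<\omega_2^N$. So either $\cf\kappa=\omega$ in $N$, or $N$ contains a club chain at $\kappa$ for $\vec C$. Hence $\WW$ is $\vec C$-climbing.\qed

\medskip
Lemma \ref{lma:seal} also shows that Corollary \ref{cor:cohen} is strictly stronger than the conclusion of Fact \ref{fact:KY}(3), and that Theorem \ref{thm:pres}(2) needs its bound on $|\PP|$.

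\begin{prop}\label{prop:sharp}
Assume $\SCLme$ and $2^\omega=\omega_2$. Then $\PP_{\omega_3}$ forces that $\MA(\Add(\omega_1,1)*\text{proper})$ fails.
\end{prop}

\begin{proof}
Let $\vec D$ be an $\SCLme$-system. We first check that $\PP_{\omega_3}$ is $(\omega_2+1)$-strategically closed. Player II plays proper extensions, and takes unions at limit rounds, so that her heights $\gamma_\xi$ form a normal sequence. For $\xi\in S^2_0$ she sets $C_{\gamma_\xi}=\{\gamma_\eta\mid\eta\in D_\xi\}$. A club chain for $\vec D$ at $\xi\in S^2_1$ then maps to a club chain at $\gamma_\xi$, and nothing is required at $\gamma_{\omega_2}$. So she wins.

Thus $\PP_{\omega_3}$ adds no $\omega_2$-sequences. As in Lemma \ref{lma:example}, it adds a system $\vec C$ on $\kappa=\omega_3$ with a club chain at every point of cofinality $\omega_1$.

Work in the extension, and suppose that the axiom holds. Apply Lemma \ref{lma:seal} to $T(\vec C)$ and $\WW=\Add(\omega_1,1)$, and take a generic pair $(M,K)$. Let $d\in\bar M[\bar K]$ be a normal cofinal function from $\omega_1$ to $\bar\kappa$. Since $\WW*\dot\QQ$ is proper, $d(\xi)$ has cofinality $\omega$ in $\bar M$ for limit $\xi$. So $e\circ d$ is normal, and its range meets a club chain at $\sup(M\cap\kappa)$ in a club.

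Pulling back by $e$, we obtain an uncountable chain of $\bar T$ cofinal in $\bar\kappa$. By Lemma \ref{lma:seal} there is such a chain in $\bar M[\bar K_0]$, so $\bar\kappa$ has cofinality $\omega_1$ there. This is impossible, because $|\WW|=\omega_2<\kappa$.
\end{proof}

Now force with $\PP_{\omega_3}$ over one of the models of Corollary \ref{cor:cohen}. By Theorem \ref{thm:pres}(1), $\MA(\text{absolutely proper})$ still holds, while $\MA(\Add(\omega_1,1)*\text{proper})$ fails. If $2^{\omega_2}=\omega_3$, then $|\PP_{\omega_3}|=(\omega_1^\omega)^+$. So for $\lambda=\omega_1$ the bound in Theorem \ref{thm:pres}(2) cannot be raised even by one cardinal.

\section{Summary}

The closure properties considered here are related as follows.
$$
\begin{array}{c}
\text{$(\omega_1+1)$-strongly strategically closed}\\
\Downarrow\\
\text{$**$-tactically closed}\iff\text{$**$-operationally closed}\iff\text{II wins }\Gns\\
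\Downarrow\\
\text{$(\omega_1+1)$-strategically closed}
\end{array}
$$
The three rows correspond to letting Player I open all limit rounds, a nonstationary set of them, or none. By \cite{Y03} and \cite[Theorems 1.7 and 3.7]{KY}, their $\MA_{\omega_2}$-axioms are $\mathrm{AP}_{\omega_1}$, $\SCLe$ and $\square_{\omega_1}$ respectively.

Over a model of $\MM$, a poset $\PP$ in the middle row forces $\MA(\Col(\omega_1,\lambda)*\text{ssp})$ whenever $|\PP|\leq\lambda^\omega$. For the natural poset adding an $\SCLme$-system, Corollary \ref{cor:exact} determines which forcing axioms hold in the extension.

\section{Questions}

Our description of the single posets $\QQ$ satisfying $\MA(\QQ)$ uses large cardinals, unlike that of the classes $\WW*\text{proper}$.

\begin{qtn}
Does Corollary \ref{cor:exact}(2) hold without the assumption on Woodin cardinals?
\end{qtn}

The $*$-variation of \cite{Y17} separates tactics from operations, so the analogue of Theorem \ref{thm:game} fails for it. Part of that theorem may still have a counterpart.

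\begin{qtn}
Is $*$-operational closure equivalent to the existence of an ordinary winning strategy in some natural game?
\end{qtn}

\end{document}
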